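# The Painlevé V Fourier series at $i\infty$ converges after Borel summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimomura represented a three-parameter family of solutions of the Painlevé V Schlesinger system by series that converge in a thin region near $i\infty$. We represent the same solutions as ratios of Fourier series that converge on the whole universal cover of $\mathbb C^*$, for all parameter values. Every term is a shift of one entire function, the Borel sum of the $c=1$ irregular conformal block. We also determine the Stokes automorphism of this block exactly. As applications, we locate all poles of generic solutions in every logarithmic neighbourhood of $i\infty$ and prove a convergent Fisher–Hartwig expansion of the sine-kernel determinant.

## 1. Setting and results

Let $J=\operatorname{diag}(1,-1)$, let $\Delta_+$ and $\Delta_-$ be the upper and lower nilpotent matrix units, and put $\Pi=\Delta_++\Delta_-$. We study traceless $2\times2$ solutions of
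$$xA_0'=[A_1,A_0],\qquad xA_1'=[A_0+\tfrac x2J,\,A_1].\tag{1.1}$$
A rational function of the entries solves Painlevé V [S, (1.2)]. A tau function is a nonzero solution of
$$\tau'=H\tau,\qquad H=x^{-1}\operatorname{tr}(A_0A_1)+(A_1)_{11}.$$
The variable $x$ lies on the universal cover $\widetilde{\mathbb C^*}$, and "entire" means entire in $\log x$ and the parameters.

Our parameters are an arbitrary pair $\Lambda=(\Lambda_0,\Lambda_1)\in\mathbb C^6$,
$$\Lambda_0=\begin{pmatrix}a&u_0\\v_0&-a\end{pmatrix},\qquad \Lambda_1=\begin{pmatrix}b&u_1\\v_1&-b\end{pmatrix}.$$
Let $\pm\mu_j$ be the eigenvalues of $\Lambda_j$, and put
$$m=a+b,\quad \sigma=2(a-b),\quad w(x)=e^xx^\sigma,\quad \|w\|=\max(|w|,|w|^{-1}),$$
$$p_j(z)=z^2-\mu_j^2,\qquad \Lambda^c=(\Lambda_0,\;c^{J/2}\Lambda_1c^{-J/2}).$$
We consider solutions with
$$x^{-bJ}(A_0,A_1)\,x^{bJ}=\Lambda^{w(x)}+O(1/x)\quad\text{as }x\to\infty,\ \ \arg x\to\tfrac\pi2,\ \ |w(x)|=1.\tag{1.2}$$
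Shimomura's solutions satisfy (1.2), with $A_x=A_1$, $(\theta_0,\theta_x,\theta_\infty)=(2\mu_0,2\mu_1,-2m)$ and $(\gamma^0_+,\gamma^0_-,\gamma^x_+,\gamma^x_-)=(u_0,v_0,u_1,v_1)$.

### Previous results

Shimomura [S, Theorem 2.1] expands these solutions in powers of $w(x)^{\pm1}$. His series converge for large $|x|$ with $\|w(x)\|<\varepsilon|x|$. Their coefficients have asymptotic expansions for $|\arg x-\pi/2|<\pi/2-\delta$, and he suggests that $\pi-\delta$ should be the right bound.

Sectorial normal forms, which are local at infinity, appear in [T, K]. Bittmann [B] proved weak 1-summability of such normalisations. Further asymptotic and connection formulas are in [AK, S2].

Nagoya [N] conjectured that the tau function is a Fourier series of irregular conformal blocks. Nagoya and Nakagawa [NN] proved this, with the blocks defined as formal series. Lisovyy, Nagoya and Roussillon [LNR, §1.4.2] describe the expansion as only asymptotic and raise the possibility of reading it as an exact identity. Analytic blocks were constructed by confluence of crossing kernels in [LR].

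For Painlevé I, Borel summability of the block and convergence of the resummed series are conjectured in [I, §2.4.1], and a Stokes formula was proposed in [IM]. I know of no earlier proof of the corresponding statements for Painlevé V. They are proved here for the expansion at $i\infty$.

### New results

For $M=\left(\begin{smallmatrix}a&u\\v&-a\end{smallmatrix}\right)$ with eigenvalues $\pm\mu$, put $p(z)=z^2-\mu^2$. For $n\ge0$ define
$$\kappa_n(M)=(-u)^n\prod_{k=1}^{n-1}p(a+k)^{n-k},\qquad \kappa_{-n}(M)=v^n\prod_{k=1}^{n-1}p(a-k)^{n-k}.$$
Write $K_n=\kappa_{-n}(\Lambda_0)\kappa_n(\Lambda_1)$. Call $\Lambda$ *generic* if $a\pm\mu_0,\ b\pm\mu_1\notin\mathbb Z$.

**Theorem 1 (global convergence).** There is an entire function $D(a,b;x)$ of $(a,b,\mu_0^2,\mu_1^2,x)$ with the following properties. Put $Z(a,b;x)=x^{2ab}e^{bx}D(a,b;x)$. The series
$$\tau_\ell(\Lambda;x)=\sum_{n\in\mathbb Z}\kappa_{\ell-n}(\Lambda_0)\,\kappa_n(\Lambda_1)\,Z(a+\ell-n,\,b+n;\,x),\qquad \ell=0,\pm1,\tag{1.3}$$
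converge absolutely and locally uniformly on $\mathbb C^6\times\widetilde{\mathbb C^*}$.

For every $\Lambda$, exactly one solution of (1.1) satisfies (1.2). Its tau function is $\tau_0$, and on all of $\widetilde{\mathbb C^*}$ it is given by
$$A_1=\begin{pmatrix}z&-q'\\-r'&-z\end{pmatrix},\qquad A_0+A_1=\begin{pmatrix}m&-q\\r&-m\end{pmatrix},\tag{1.4}$$
where $q=\tau_1/\tau_0$, $r=\tau_{-1}/\tau_0$ and $z=(x\tau_0'/\tau_0)'$.

For generic $\Lambda$ one has $\log|K_n|\sim2n^2\log|n|$. Thus (1.3) would diverge for every $x$ if $D$ were replaced by its leading term $1$.

**Theorem 2 (Borel summability).**

(a) In $|\arg x-\pi/2|<\pi$ we have $D\sim\hat D=1+\sum_{k\ge1}D_kx^{-k}$, with $D_k\in\mathbb Q[a,b,\mu_0^2,\mu_1^2]$. The series $\mathcal B(\zeta)=\sum D_k\zeta^{k-1}/(k-1)!$ converges near $0$ and continues along every nonreal ray with subexponential growth. The functions
$$D^\pm(a,b;x)=1+\int_0^{e^{i\vartheta}\infty}e^{-x\zeta}\mathcal B(\zeta)\,d\zeta\qquad\big(0<\mp\vartheta<\pi,\ \ |\vartheta+\arg x|<\tfrac\pi2\big)$$
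extend to entire functions, and $D^+=D$.

(b) The formal series $x^{2ab}e^{bx}\hat D$ is the $c=1$ irregular block of [N, LNR].

(c) Near $i\infty$ there is an expansion $x^{-bJ}A_jx^{bJ}=\sum_{n\in\mathbb Z}B_{j,n}(\Lambda;x)\,w(x)^n$ that converges for $\|w(x)\|<\varepsilon|x|^2$. Here $\varepsilon>0$ is uniform for bounded $\Lambda$. Each $B_{j,n}$ is the Borel sum of its asymptotic series, and that series is valid in $|\arg x-\pi/2|<\pi$.

(d) Let $N\ge1$. Let $x\to\infty$ in a closed subsector of $|\arg x-\pi/2|<\pi$, with $\|w(x)\|\le\frac12|x|^{4N}$. Then, locally uniformly in $\Lambda$,
$$\tau_0=\sum_{|n|<N}K_nZ(a-n,b+n;x)+O\big(|x^{2ab}e^{bx}|\,\|w(x)\|^N|x|^{-2N^2}\big).$$

Next fix $m,\mu_0,\mu_1$, and write $a=m/2-\nu$, $b=m/2+\nu$. With $G$ the Barnes function, set
$$C(\nu)=(2\pi)^{-2\nu}\prod_\pm G(1-a\pm\mu_0)\,G(1+b\pm\mu_1),\qquad \mathcal Z^\pm(\nu)=C(\nu)\,x^{2ab}e^{bx}D^\pm(a,b;x).$$

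**Theorem 3 (Stokes automorphism).** The series $\mathcal T^\pm(\nu,\eta)=\sum_n\eta^n\mathcal Z^\pm(\nu+n)$ converge for all $\nu\in\mathbb C$, $\eta\in\mathbb C^*$ and $x\in\widetilde{\mathbb C^*}$. For $0<|\eta|<1$,
$$\mathcal T^+(\nu,\eta)=e^{\operatorname{Li}_2(\eta)/2\pi i}\;\mathcal T^-\Big(\nu-\frac{\log(1-\eta)}{2\pi i},\,\eta\Big).\tag{1.5}$$
Consequently, with absolute convergence,
$$\mathcal Z^+(\nu)=\sum_{k\ge0}\frac1{k!}\,\partial_\eta^k\Big[e^{\operatorname{Li}_2(\eta)/2\pi i}\,\mathcal Z^-\Big(\nu-k-\frac{\log(1-\eta)}{2\pi i}\Big)\Big]_{\eta=0}.\tag{1.6}$$

**Corollary 4 (poles).** Let $\Lambda$ be generic. For each $n\in\mathbb Z$ and all large $k\in\mathbb N$, the function $\tau_0$ has a simple zero at
$$x_{n,k}=2\pi ik+(4n+2-\sigma)\log(2\pi ik)-\log(-K_{n+1}/K_n)+O(k^{-1}\log k).$$
These points are poles of the solution. For each $L>0$, they include all sufficiently large poles with $0<\arg x<\pi$ and $|\operatorname{Re}x|\le L\log|x|$. In particular, the exponent $2$ in Theorem 2(c) is optimal.

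**Corollary 5 (sine kernel).** Let $\mathsf K_y$ be the operator on $L^2(0,y)$ with kernel $\frac{\sin((t-t')/2)}{\pi(t-t')}$. Take $\mu_0=\mu_1=0$ in $D$. For all $y>0$ and $\nu\in\mathbb C$,
$$\det\big(1-(1-e^{2\pi i\nu})\mathsf K_y\big)=\sum_{\xi\in\nu+\mathbb Z}G(1+\xi)^2G(1-\xi)^2\,y^{-2\xi^2}e^{i\xi y}D(-\xi,\xi;iy).$$

This is an exact, convergent form of the periodic expansion conjectured in [KKMST, IAC].

### Tools and credit

We use three standard results.

* **Small-norm Riemann–Hilbert theory** [FIKN]. On a fixed contour, a problem whose jump is close to $I$ in $L^1\cap L^\infty$ is solved by a Neumann series. The solution depends holomorphically, and in a Lipschitz manner, on the jump.
* **Miwa's theorem** [M]. If $2\mu_0,2\mu_1\notin\mathbb Z$, the tau function of a local solution of (1.1) with eigenvalues $\pm\mu_j$ continues holomorphically to $\widetilde{\mathbb C^*}$.
* **The Ramis–Sibuya and Borel–Laplace theorems** [L]. Bounded holomorphic functions on sectors covering a neighbourhood of $\infty$, with exponentially small differences, have a common Gevrey-1 expansion. A function with such an expansion on a sector of opening greater than $\pi$ is its Borel sum.

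The paper [NN] is used only for Theorem 2(b).

Confluent hypergeometric parametrices are standard; see for example [IAC]. The shifts below are Schlesinger transformations [JM]. Quasi-periodicity of tau functions at infinity was observed in [ILT], and the variational formula in §7 follows the method of [ILP].

The main idea is to treat $w$ as a variable independent of $x$. A Fourier coefficient of $\tau$ can then be computed on $|w|=1$, where the Riemann–Hilbert problem has small norm throughout a sector of opening almost $2\pi$.

## 2. One pole

Let $M$ be as in §1. The equation $\partial_\lambda Y=(J/2+M/\lambda)Y$ has canonical solutions $\Phi^{\uparrow,\downarrow}(M;\lambda)\,\lambda^{aJ}e^{\lambda J/2}$. They are defined for $-\frac\pi2<\arg\lambda<\frac{3\pi}2$ and $-\frac{3\pi}2<\arg\lambda<\frac\pi2$, respectively.

In terms of Tricomi's function $U$, the second column of each $\Phi$ is
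$$\lambda^{a+\mu}\big(-u\,U(1+a+\mu,1+2\mu,\lambda),\ \ U(a+\mu,1+2\mu,\lambda)\big)^T.\tag{2.1}$$
The first columns follow from $\Phi^{\uparrow}(M;\lambda)=\Pi\,\Phi^{\downarrow}(\Pi M\Pi;-\lambda)\,\Pi$.

The classical formulas for $U$ [DLMF, Chapter 13] give the following facts. Each $\Phi$ is entire in $M$, has determinant $1$, and is equivariant under diagonal conjugation. In closed subsectors it has a full expansion, locally uniform in $M$:
$$\Phi=I+\frac{\varphi(M)}\lambda+O(\lambda^{-2}),\qquad \varphi(M)=\begin{pmatrix}-uv&-u\\v&uv\end{pmatrix}.\tag{2.2}$$
The two solutions are related by
$$(\Phi^\downarrow)^{-1}\Phi^\uparrow=\begin{cases}I+s\,\lambda^{-2a}e^{-\lambda}\Delta_-,&\operatorname{Re}\lambda>0,\\ I+t\,(-\lambda)^{2a}e^{\lambda}\Delta_+,&\operatorname{Re}\lambda<0,\end{cases}\tag{2.3}$$
where
$$s=\frac{-2\pi i\,v}{\prod_\pm\Gamma(1-a\pm\mu)},\qquad t=\frac{2\pi i\,u}{\prod_\pm\Gamma(1+a\pm\mu)},\qquad st=2\cos2\pi a-2\cos2\pi\mu.\tag{2.4}$$

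Suppose that $\Psi=I+\psi/\lambda+\cdots$ and $q=\psi_{12}\ne0$. Direct multiplication shows that there is a unique constant $k$ for which
$$W=\begin{pmatrix}\lambda+k&-q\\1/q&0\end{pmatrix}\quad\text{satisfies}\quad W\Psi\lambda^{-J}=I+\tilde\psi/\lambda+\cdots,\qquad\text{and then }\tilde\psi_{21}=1/q.\tag{2.5}$$
Note that $\det W=1$.

Apply this to $\Phi$ with $u\ne0$, and call the multiplier $W_M$. The transformed equation has the same form. Its residue is conjugate to $M$, with $(1,1)$ entry $a+1$ and $(2,1)$ entry $-1/u$. Hence
$$W_M\,\Phi(M;\lambda)\,\lambda^{-J}=\Phi(TM;\lambda),\qquad T:(a,u,v)\mapsto\big(a+1,\ p(a+1)u,\ -1/u\big).\tag{2.6}$$
The map $T$ preserves $\mu^2$, $s$ and $t$, and commutes with diagonal conjugation. Using $uv=-p(a)$, one checks from the definition that
$$\kappa_{n+1}(M)=-u\,\kappa_n(TM)\qquad(n\in\mathbb Z).\tag{2.7}$$

## 3. Two poles

### 3.1 The Riemann–Hilbert problem

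Let $M=(M_0,M_1)$ have $(1,1)$ entries $a,b$. Let $x\in\mathbb C^*$ satisfy $|\arg x\mp\pi/2|<\pi$. Choose $\phi$ with $|\phi|<\pi/2$ and $\pm\operatorname{Im}(xe^{-i\phi})>0$. These $\phi$ form a nonempty interval.

Put $x_0=0$, $x_1=x$ and $L_j=x_j+e^{i\phi}\mathbb R$. Let $\Phi$ mean $\Phi^\uparrow$ above $L_0$ and $\Phi^\downarrow$ below it. With principal branches, define
$$P_0=(1-\lambda/x)^{bJ}\,\Phi(M_0;\lambda)\,(1-\lambda/x)^{-bJ},\qquad P_1=(\lambda/x)^{aJ}\,\Phi(M_1;\lambda-x)\,(\lambda/x)^{-aJ}.$$

**Problem $\mathrm{RH}^\pm(M,x)$.** Find $\Psi(\lambda)$, holomorphic off $L_0\cup L_1$, such that $\Psi\to I$ uniformly at infinity and $\Psi P_j^{-1}$ extends holomorphically across $L_j$ for $j=0,1$.

By Liouville's theorem a solution has determinant $1$ and is unique. Diagonal conjugation of $M$ conjugates $\Psi$.

On $L_j$ we have $\Psi_{\rm above}=\Psi_{\rm below}S_j$, where $S_j$ is the jump of $P_j$. By (2.3), $S_j$ continues analytically and tends to $I$ exponentially in closed subsectors of the right and left half-planes.

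Put
$$Y=\Psi\,e^{\lambda J/2}\lambda^{aJ}(\lambda-x)^{bJ}.$$
Its jumps are constant, so $\partial_\lambda Y\,Y^{-1}$ is holomorphic on $\mathbb C\setminus\{0,x\}$. Hence each of the three pieces of $\Psi$ continues along all paths avoiding $0$ and $x$.

It follows that the choice of $\phi$ is immaterial. When the lines rotate, continue the three pieces with their regions. The conditions on $L_j$ persist by the identity theorem. In the swept sectors the pieces differ by products of the $S_j^{\pm1}$, so they all still tend to $I$.

Write
$$\Psi=I+\frac\psi\lambda+\cdots,\qquad \psi=\begin{pmatrix}h&q\\r&-h\end{pmatrix},\qquad N_j=(\Psi P_j^{-1})(x_j).$$

**Proposition 3.1.** Fix a ball $\mathcal K\subset\mathbb C^6$ and a small $\delta>0$. There are $\varepsilon,\beta>0$ such that $\mathrm{RH}^\pm(\Lambda^w,x)$ is solvable whenever
$$\Lambda\in\mathcal K,\qquad |\arg x\mp\pi/2|<\pi-\delta,\qquad \|w\|\le\varepsilon|x|^2 .$$
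The matrices $\psi$ and $N_j$ are holomorphic in $(\Lambda,w,x)$, and
$$h+u_0v_0+u_1v_1=O(\|w\|/|x|),\qquad q+u_0+wu_1=O(|w|^{1/2}\|w\|/|x|).\tag{3.1}$$
For $\|w\|\le4$ we have $N_j=I+O(1/x)$. For such $w$, the differences $\psi^+-\psi^-$ and $N_j^+-N_j^-$ are $O(e^{-\beta|x|})$ on both overlaps of the two sectors in $\mathbb C^*$.

*Proof.* Conjugating by $w^{-J/4}$ replaces the data by
$$M_0=w^{-J/4}\Lambda_0w^{J/4},\qquad M_1=w^{J/4}\Lambda_1w^{-J/4}.$$
Put $\rho=\|w\|^{1/2}/|x|\le\sqrt\varepsilon$ and $\zeta=\lambda/x$.

Cover the $x$-sector by finitely many subsectors. On each, choose $\phi$ so that $\phi-\arg x$ is constant and $|\phi|$ stays away from $\pi/2$. The lines are then fixed in the $\zeta$-plane. Take small fixed discs about $\zeta=0,1$, each meeting only its own line.

Put $R=\Psi P_j^{-1}$ in disc $j$ and $R=\Psi$ outside the discs. The jumps of $R$ are $P_j$ on the circles and $S_j$ on the four outer rays. By (2.2) and equivariance, $P_j-I=O(\rho)$ on the circles. By (2.3), $S_j-I=O(\|w\|^{1/2}e^{-\beta|x|})$ in $L^1\cap L^\infty$ on the rays.

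For small $\varepsilon$, the Neumann series therefore gives $R$, holomorphic in the parameters, with $N_j=R(j)=I+O(\rho)$. Undoing the substitution gives $\Psi$; Morera's theorem removes the circles and the junction points. The jumps on the rays are analytic and decay exponentially, so $\Psi$ has a full, uniform expansion in $1/\lambda$.

Since $\Phi(M_j;\lambda)=I+\varphi(M_j)/\lambda+O(\rho^2)$ on the circles, the first Neumann term gives
$$\frac\psi x=\sum_j\frac1{2\pi i}\oint(P_j-I)\,d\zeta+O(\rho^2)=\frac{\varphi(M_0)+\varphi(M_1)}x+O(\rho^2).$$
Conjugating back proves (3.1).

For the last assertion, use the same discs for both signs, and pose both problems on the union of the two contours. On the rays, all jumps are exponentially close to $I$. On the circles, the jumps differ only on the arcs between the two positions of $L_j$. There they differ by a factor $S_j^{\pm1}=I+O(e^{-\beta|x|})$. Lipschitz dependence on the jump finishes the proof. ∎

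### 3.2 The solution of (1.1)

Until the end of §5 we use the sign $+$. Everything holds verbatim for the sign $-$, with $-i\infty$ in place of $i\infty$.

Fix $\Lambda$ and take $M=x^{bJ}\Lambda^{w(x)}x^{-bJ}$. Then
$$P_j=g_j^J\,\Phi(\Lambda_j;\lambda-x_j)\,g_j^{-J},\qquad g_0=x^b(1-\lambda/x)^b,\quad g_1=e^{x/2}x^a(\lambda/x)^a .$$
The matrix $E_j=\Psi P_j^{-1}g_j^J$ is holomorphic near $L_j$. Up to a locally constant right factor,
$$Y=E_j\,\Phi(\Lambda_j;\lambda-x_j)\,(\lambda-x_j)^{(\Lambda_j)_{11}J}e^{(\lambda-x_j)J/2}.\tag{3.2}$$

The expansion of $\Psi$ at infinity can be differentiated, since it is locally uniform in $x$ and persists for the continued pieces. Liouville's theorem therefore gives
$$\partial_\lambda Y=\Big(\frac J2+\frac{A_0}\lambda+\frac{A_1}{\lambda-x}\Big)Y,\qquad \partial_xY=-\frac{A_1}{\lambda-x}\,Y,\tag{3.3}$$
where $A_j=Q_j\Lambda_jQ_j^{-1}$ and $Q_j=E_j(x_j)$. Evaluating at $\lambda=x_j$ gives
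$$xQ_0'=A_1Q_0,\qquad xQ_1'=(A_0+\tfrac x2J)Q_1.\tag{3.4}$$
Hence (1.1) holds. With $N_j$ taken for the data $\Lambda^w$, we also have
$$x^{-bJ}A_jx^{bJ}=N_j\Lambda_j^wN_j^{-1}\big|_{w=w(x)},\tag{3.5}$$
and this proves (1.2).

Expand (3.3) at infinity. The terms of order $1/\lambda$, and the $(1,1)$ entry of the first equation at order $\lambda^{-2}$, give
$$A_1=bJ-\psi',\qquad A_0+A_1=\begin{pmatrix}m&-q\\r&-m\end{pmatrix},\qquad h=bx-x(A_1)_{11}+qr.$$
The trace of the square of the middle identity gives $\operatorname{tr}(A_0A_1)=2ab-qr-u_0v_0-u_1v_1$. Therefore
$$H=b+\frac{2ab}x+\mathcal H(\Lambda,w(x),x),\qquad \mathcal H:=-\frac{h+u_0v_0+u_1v_1}x=O\Big(\frac{\|w\|}{|x|^2}\Big).\tag{3.6}$$
In particular $(xH)'=(A_1)_{11}$. So (1.4) holds with $z=(xH)'$ and with $q,r$ the entries of $\psi$.

**Lemma 3.2.** At most one solution of (1.1) satisfies (1.2).

*Proof.* Put $B_0=x^{-bJ}A_0x^{bJ}$ and $B_1=(e^{x/2}x^a)^{-J}A_1(e^{x/2}x^a)^J$. Then $B=\Lambda+O(1/x)$, and
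$$xB_0'=[w^{J/2}B_1w^{-J/2}-bJ,\,B_0],\qquad xB_1'=[w^{-J/2}B_0w^{J/2}-aJ,\,B_1].$$
The difference $d$ of two solutions satisfies
$$xd'=\big(\mathsf N+w\mathsf N_++w^{-1}\mathsf N_-+O(1/x)\big)d$$
with constant matrices $\mathsf N,\mathsf N_\pm$. The matrix $\mathsf N$ sends diagonal variations to off-diagonal ones and kills off-diagonal variations. So $\mathsf N^2=0$.

Write $d=\big(I+(w\mathsf N_+-w^{-1}\mathsf N_-)/x\big)x^{\mathsf N}\tilde d$. Then $\tilde d'=O(|x|^{-2}\log^2|x|)\,\tilde d$ and $\tilde d\to0$. Gronwall's inequality gives $\tilde d=0$. ∎

## 4. The normalised tau function

For large $R_0$, let $\Sigma$ be the union of the half-planes $\operatorname{Im}(xe^{-i\phi})>R_0$ with $|\phi|\le\pi/2-\delta$. It contains all large $x$ with $|\arg x-\pi/2|\le\pi-2\delta$. Put
$$\mathcal L=\partial_x+(1+\sigma/x)\,w\partial_w .$$
We solve $\mathcal Lf=\mathcal H$ for $x\in\Sigma$.

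Expand $\mathcal H=\sum\mathcal H_nw^n$. Cauchy's estimate and (3.6) give $\mathcal H_0=O(x^{-2})$ and $\mathcal H_n=O((\varepsilon|x|^2)^{-|n|})$, uniformly in $n$. On each half-plane define
$$f_n(x)=\int_\infty^x\big(w(\xi)/w(x)\big)^n\,\mathcal H_n(\xi)\,d\xi.$$
For $n=0$ integrate radially. For $n\ne0$ integrate along $\xi=x-\operatorname{sgn}(n)\,te^{i\phi}$, $t\ge0$. If $R_0$ is large, then along this ray
$$\frac d{dt}\log\big|w(\xi)^{\operatorname{sgn}n}\,\xi^{-2}\big|\le-\tfrac12\sin\delta .$$
Hence $f_0=O(1/x)$ and $f_n=O((\varepsilon|x|^2)^{-|n|})$, uniformly in $n$.

The intersection of two of the half-planes contains a sector about the positive imaginary direction. On such a sector no nonzero multiple of $w(x)^{-n}$ tends to $0$. So $f_n$ is the unique decaying solution of
$$f_n'+n(1+\sigma/x)f_n=\mathcal H_n.$$
The local definitions therefore agree and do not depend on $\mathcal K,\delta,R_0$. Uniqueness also gives $f_n(\Lambda^c,x)=c^nf_n(\Lambda,x)$.

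Thus $f=\sum f_nw^n$ is holomorphic on the connected domain
$$\Lambda\in\mathcal K,\qquad x\in\Sigma,\qquad \|w\|<\tfrac\varepsilon2|x|^2,\tag{4.1}$$
and there
$$\mathcal Lf=\mathcal H,\qquad f=O(|x|^{-1}+\|w\|\,|x|^{-2}).\tag{4.2}$$
Near $i\infty$, where $\|w(x)\|<\frac\varepsilon2|x|^2$, define the tau function
$$\tau(\Lambda;x)=x^{2ab}e^{bx}\exp f(\Lambda,w(x),x).$$

**Lemma 4.1 (Hartogs).** Let $g(\Lambda,\xi)$ be holomorphic on the product of an open set and a disc. Suppose that $g(\Lambda,\cdot)$ extends to an entire function for almost every $\Lambda$. Then $g$ extends holomorphically to the product of the open set and $\mathbb C$.

*Proof.* Let $c_k(\Lambda)$ be the Taylor coefficients at the centre of the disc. The plurisubharmonic functions $k^{-1}\log|c_k|$ are locally uniformly bounded above and tend to $-\infty$ almost everywhere. By Fatou's lemma and the sub-mean-value inequality, they tend to $-\infty$ locally uniformly. ∎

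Apply the lemma with $\xi=\log x$. By Miwa's theorem, $\tau$ is entire on $\mathbb C^6\times\widetilde{\mathbb C^*}$. Moreover,
$$F(\Lambda,w,x):=x^{-2ab}e^{-bx}\,\tau(\Lambda^{w/w(x)};x)\quad\text{equals}\quad e^{f(\Lambda,w,x)}\ \text{ on (4.1)}.\tag{4.3}$$
Indeed, this holds near $i\infty$ for $w/w(x)$ close to $1$, and the identity theorem extends it to (4.1).

## 5. Proof of Theorem 1

Let $T_j$ apply $T$ to $\Lambda_j$. Both $T_0$ and $T_1$ are bijections of the set of generic $\Lambda$.

**Lemma 5.1.** For generic $\Lambda$,
$$q(\Lambda)\,\tau(\Lambda)=-u_0\,\tau(T_0\Lambda)=-u_1\,\tau(T_1\Lambda),\qquad r(T_0\Lambda)=1/q(\Lambda).\tag{5.1}$$

*Proof.* At a point where $q\ne0$, take $W$ from (2.5) and put $\tilde\Psi=W\Psi(\lambda-x_j)^{-J}$. Then $\tilde\Psi\to I$. By (2.6), its local factors relative to $T_j\Lambda$ are
$$\tilde E_0=WE_0W_{\Lambda_0}^{-1},\quad \tilde E_1=WE_1\qquad(j=0),$$
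$$\tilde E_0=-WE_0,\quad \tilde E_1=WE_1W_{\Lambda_1}(\lambda-x)^{-1}\qquad(j=1).$$
These are holomorphic, so $\tilde\Psi$ solves the problem for $T_j\Lambda$. Thus $\tilde Y=WY$ and $\tilde r=1/q$.

Since $H=\frac12\operatorname{Res}_{\lambda=x}\operatorname{tr}(\partial_\lambda Y\,Y^{-1})^2$, we get
$$\tilde H-H=\operatorname{tr}(A_1W^{-1}\partial_\lambda W)=-(A_1)_{12}/q=q'/q .$$
So $q\tau(\Lambda)/\tau(T_j\Lambda)$ is independent of $x$. We evaluate it on a curve where (4.2) applies to both tau functions.

For $j=0$, use the curve $|w(x)|=|x|^{-1}$. The value of $w$ for $T_0\Lambda$ is $x^2w(x)$, of modulus $|x|$. By (3.1) and (4.2),
$$q\sim-u_0x^{2b},\qquad \tau(T_0\Lambda)/\tau(\Lambda)\sim x^{2b}.$$

For $j=1$, use the curve $|w(x)|=|x|$. The value of $w$ for $T_1\Lambda$ is $x^{-2}w(x)$, of modulus $|x|^{-1}$. Now
$$q\sim-u_1e^xx^{2a},\qquad \tau(T_1\Lambda)/\tau(\Lambda)\sim e^xx^{2a}.$$
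These asymptotics also show that $q\ne0$ far out on both curves. ∎

Since $\tau$ is entire, there is a Laurent expansion
$$\tau(\Lambda^c;x)=\sum_nc^n\,\tau^{[n]}(\Lambda;x),\qquad c\in\mathbb C^*,$$
with entire coefficients.

The function $\tau$ is invariant under simultaneous diagonal conjugation of $\Lambda_0$ and $\Lambda_1$. Hence $\tau^{[0]}$ is invariant under separate diagonal conjugations, and its Taylor series involves $u_j,v_j$ only through $u_jv_j$. It is therefore an entire function of $(a,b,\mu_0^2,\mu_1^2,x)$. Define
$$Z=\tau^{[0]},\qquad D=x^{-2ab}e^{-bx}Z .$$

Replace $\Lambda$ by $\Lambda^c$ in (5.1) and compare powers of $c$. This gives
$$u_0\,\tau^{[n+1]}(T_0\Lambda)=u_1\,\tau^{[n]}(T_1\Lambda).$$
By (2.7), the functions $K_nZ(a-n,b+n;x)$ satisfy the same recursion. The two sequences agree at $n=0$. By induction in both directions they agree for all $n$ when $\Lambda$ is generic, and by continuity for all $\Lambda$. Thus $\tau=\tau_0$.

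For generic $\Lambda$, (2.7) gives $\tau_{\ell+1}(\Lambda)=-u_0\tau_\ell(T_0\Lambda)$ term by term. Together with (5.1), this yields
$$q\tau=\tau_1,\qquad r\tau=\tau_{-1}.$$
It also shows that $q\tau$ and $r\tau$ are entire in $\log x$ for generic $\Lambda$. By Lemma 4.1 they are entire on $\mathbb C^6\times\widetilde{\mathbb C^*}$.

The terms of (1.3) are the Laurent coefficients in $c$ of $\tau$, $q\tau$ and $r\tau$ at $\Lambda^c$. This holds for generic $\Lambda$, and hence for all $\Lambda$. Cauchy's estimates on $|c|=2$ and $|c|=\frac12$ give absolute and locally uniform convergence. Section 3.2 supplies (1.4) and uniqueness. ∎

## 6. Proofs of Theorem 2 and Corollary 4

### 6.1 Summability and part (c)

The functions $f^\pm$ are defined on sectors of $\mathbb C^*$. We claim that $f^+-f^-$ is exponentially small, uniformly for $\|w\|\le2$, on the overlaps $|\arg(\pm x)|\le\pi/2-2\delta$.

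Put $d_n=f_n^+-f_n^-$. By Proposition 3.1,
$$\big(w(x)^nd_n\big)'=w(x)^n\,O(4^{-|n|}e^{-\beta|x|}).$$
Along a ray in an overlap, $\log|w(x)|$ is eventually monotone, with derivative bounded away from $0$.

* If $|w(x)|^n$ does not increase outwards, integrate from infinity, where $d_n\to0$.
* Otherwise, integrate from a fixed large radius, where $d_n=O(4^{-|n|})$.

In both cases $d_n=O(4^{-|n|}e^{-\beta'|x|})$, with $\beta'>0$ independent of $n$. Summing over $n$ proves the claim.

Let $D^\pm$ now denote the functions $D$ constructed in §5 for the two signs. By (4.3),
$$D^\pm=\frac1{2\pi i}\oint_{|w|=1}e^{f^\pm}\,\frac{dw}w .$$
So $D^+$ and $D^-$ are bounded and have exponentially small differences. Since $\delta$ is arbitrary, the Ramis–Sibuya theorem gives a common Gevrey-1 expansion $\hat D$ in $|\arg x\mp\pi/2|<\pi$. Hence $D^\pm$ are its Borel sums in the stated directions, at first for large $|x|$.

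On the ray $\arg\zeta=\vartheta$, the function $\mathcal B-D_1$ is the inverse Laplace transform of $D^\pm-1-D_1/x$. For every $\epsilon>0$, the latter is holomorphic and $O(x^{-2})$ on $\operatorname{Re}(xe^{i\vartheta})\ge\epsilon$. Moving the inversion contour to the boundary of this half-plane gives $\mathcal B=O(e^{\epsilon|\zeta|})$. So the Laplace integrals converge with no lower bound on $|x|$.

For (c), expand $N_j\Lambda_j^wN_j^{-1}$ from (3.5) in powers of $w$. Proposition 3.1 gives the annulus of convergence. It also shows that the coefficients for the two signs are bounded and have exponentially small differences. The Ramis–Sibuya theorem applies again.

### 6.2 The coefficients and part (b)

Put
$$X_+=(A_0)_{21}(A_1)_{12},\qquad X_-=(A_0)_{12}(A_1)_{21},\qquad V(z)=p_0(m-z)\,p_1(z).$$
Then $X_+X_-=V(z)$, and (1.1) gives
$$xz'=X_--X_+,\qquad xX_\pm'=\pm\big((x+2m-4z)X_\pm+V'(z)\big),\tag{6.1}$$
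$$\varsigma:=xH=xz+2z(m-z)+X_++X_-,\qquad \varsigma'=z.\tag{6.2}$$

By §6.1, these quantities and $f$ have expansions in $\mathcal O[[1/x]]$, where $\mathcal O$ is the ring of holomorphic functions on $\|w\|<2$. On this ring $d/dx$ acts as $\mathcal L$.

Write $\xi=(z,\xi_+,\xi_-)=(z,X_+/w,wX_-)$. Then (6.1) becomes
$$x\mathcal Lz=w^{-1}\xi_--w\xi_+,\qquad x\mathcal L\xi_\pm=\pm\big(4(b-z)\xi_\pm+w^{\mp1}V'(z)\big).\tag{6.3}$$
The leading coefficient of $\xi=\sum\xi_k(w)x^{-k}$ is $\xi_0=(b,v_0u_1,u_0v_1)$.

This leading coefficient determines all the others. The equation at order $x^{1-k}$ determines $w\partial_w\xi_k$. The $w$-independent part of the equation at order $x^{-k}$ then determines $(k+\mathsf N)\bar\xi_k$. Here $\bar\xi_k$ is the constant term of $\xi_k$, and
$$\mathsf N(z,\xi_+,\xi_-)=(0,\,-4v_0u_1z,\,4u_0v_1z).$$
Since $\mathsf N$ is nilpotent, $k+\mathsf N$ is invertible for $k\ge1$.

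The recursion divides only by integers, and so does the equation $\mathcal Lf=\mathcal H$. Hence the coefficients of $z$, $X_\pm$, $f$ and $e^f$ lie in
$$\mathbb Q[a,\,b,\,\mu_0^2,\,\mu_1^2,\,v_0u_1w,\,u_0v_1/w].$$
Take the constant term in $w$ and use $u_0v_0u_1v_1=p_0(a)p_1(b)$. This shows that the $D_k$ are polynomials as claimed, and completes (a). For example, $D_1=2b\,p_0(a)-2a\,p_1(b)$.

Equations (6.1) and (6.2) imply
$$(x\varsigma'')^2=\big(\varsigma-x\varsigma'-2\varsigma'(m-\varsigma')\big)^2-4V(\varsigma').\tag{6.4}$$
This is the $\sigma$-form of Painlevé V used in [LNR], whose parameters $(\theta_0,\theta_t,\theta_*)$ are our $(\mu_0,\mu_1,m)$.

Let $\Lambda$ be generic. Suppose that the logarithmic derivative of a formal series
$$x^{2ab}e^{bx}\sum_nK_nw^nx^{-2n^2}\hat d_n(x),\qquad \hat d_n\in1+x^{-1}\mathbb C[[1/x]],\tag{6.5}$$
satisfies (6.4). Define $z$ and $X_\pm$ by (6.2) and the first equation of (6.1). Since $K_1=-v_0u_1$ and $K_{-1}=-u_0v_1$, the leading coefficient of $\xi$ is again $\xi_0$.

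Differentiating (6.2) shows that $xX_\pm'=\pm((x+2m-4z)X_\pm+\Theta)$ for a single series $\Theta$. Equation (6.4) says that $X_+X_-=V(z)$. Differentiating this and cancelling $X_--X_+\ne0$ gives $\Theta=V'(z)$. So (6.3) holds. By uniqueness, and because $\mathcal L$ kills only constants, $\hat d_n=\hat D(a-n,b+n)$.

The Painlevé V theorem of [NN] states that the Fourier series of $c=1$ irregular blocks, with its Barnes-function coefficients, is a formal tau function. After division by its $n=0$ Barnes factor, that series has the form (6.5). This proves (b).

### 6.3 Part (d) and Corollary 4

For generic $\Lambda$ and $N\in\mathbb Z$, iterating (2.7) in (1.3) gives $\tau(\Lambda)=K_N\,\tau(T_0^{-N}T_1^N\Lambda)$. Equivalently,
$$F(\Lambda,w,x)=K_N\,w^Nx^{-2N^2}\,F(T_0^{-N}T_1^N\Lambda,\;wx^{-4N},\;x).$$
By (4.2) and (4.3), it follows that $F=O(|x|^{2N^2})$ on the circle $|w|=|x|^{4N}$.

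The nongeneric $\Lambda$ form an analytic hypersurface, and $F$ is entire in $\Lambda$. By the maximum principle, the bound is locally uniform on all of $\mathbb C^6$.

The coefficient of $w^n$ in $F$ is therefore $O(|x|^{2N^2-4Nn})$, uniformly in $n$. Sum this bound over $n\ge N$, and sum the bound with $-N$ in place of $N$ over $n\le-N$. This proves (d). ∎

For Corollary 4, note that $\|w(x)\|$ is bounded by a power of $|x|$ when $|\operatorname{Re}x|\le L\log|x|$. So finitely many of the regions
$$|x|^{4n}\le|w(x)|\le|x|^{4n+4}$$
cover this set. In the $n$-th region, parts (a) and (d), with $N$ large, give
$$x^{-2ab}e^{-bx}\tau=K_nw(x)^nx^{-2n^2}\Big(1+\chi_n+O\Big(\frac{1+|\chi_n|}{|x|}\Big)\Big),\qquad \chi_n=\frac{K_{n+1}}{K_n}\,e^xx^{\sigma-4n-2}.$$
A zero therefore requires $\chi_n=-1+O(1/x)$. By Rouché's theorem there is exactly one simple zero within $O(1/x)$ of each large solution of $\chi_n=-1$. Solving that equation gives $x_{n,k}$. By (1.4), the poles of the solution are exactly the zeros of $\tau$. ∎

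## 7. Proof of Theorem 3

**Step 1: the series.** Let $s_j,t_j$ be the multipliers (2.4) of $\Lambda_j$. For fixed $m,\mu_0,\mu_1$, a generic $\Lambda$ is determined by $(\nu,s_0,t_1)$ with $s_0t_1\neq0$. Put $\eta=-s_0t_1$.

From (2.4), (2.7) and $G(z+1)=\Gamma(z)G(z)$ we obtain
$$\kappa_n(\Lambda_1)=\Big(\frac{-t_1}{2\pi i}\Big)^n\prod_\pm\frac{G(1+b+n\pm\mu_1)}{G(1+b\pm\mu_1)},\qquad \kappa_{-n}(\Lambda_0)=\Big(\frac{-s_0}{2\pi i}\Big)^n\prod_\pm\frac{G(1-a+n\pm\mu_0)}{G(1-a\pm\mu_0)}.$$
Hence
$$K_n=\eta^n\,\frac{C(\nu+n)}{C(\nu)},\qquad \mathcal T^\pm(\nu,\eta)=C(\nu)\,\tau^\pm(\Lambda).\tag{7.1}$$

So the series $\mathcal T^\pm$ converge locally uniformly for generic $\nu$. The maximum principle in $\nu$ extends this to all parameters. By continuity, it suffices to prove (1.5) when $2\mu_0,2\mu_1\notin\mathbb Z$.

**Step 2: the two solutions coincide.** Let $\Lambda'$ correspond to $(\nu',s_0,t_1)$, where $\nu'=\nu-\log(1-\eta)/2\pi i$. In this step and the next, primes on parameters refer to $\Lambda'$. Thus
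$$e^{2\pi ia'}=(1-\eta)e^{2\pi ia},\qquad e^{2\pi ib}=(1-\eta)e^{2\pi ib'}.\tag{7.2}$$

Fix a generic $\nu$ and take
$$x>0\text{ large},\qquad s_0=1,\qquad t_1=-1/w(x).\tag{7.3}$$
Then $\eta$ and $\nu'-\nu$ are exponentially small. The point $\Lambda^{w(x)}$ is independent of $x$, and the corresponding point for $\Lambda'$ tends to it. So Proposition 3.1 and (4.3) apply to $\Lambda$ with the sign $+$ and to $\Lambda'$ with the sign $-$. They also apply to nearby parameter values.

For either sign, continue the top piece of $\Psi$ to the upper half-plane and the bottom piece to the lower half-plane. Form $Y^\pm$ with principal branches. The jump of $\Psi$ on $\mathbb R$ is $S_0S_1$ for the sign $+$ and $S_1S_0$ for the sign $-$. By (2.3), the jumps $Y_{\rm below}^{-1}Y_{\rm above}$ are therefore
$$\begin{pmatrix}e^{2\pi im}&t_0+t_1e^{\pm2\pi ia}\\0&e^{-2\pi im}\end{pmatrix}\ \text{on }(-\infty,0),\qquad \begin{pmatrix}1&0\\s_1+s_0e^{\mp2\pi ib}&1\end{pmatrix}\ \text{on }(x,\infty).$$
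On $(0,x)$ they are
$$\begin{pmatrix}e^{2\pi ib}&t_1\\s_0&(1-\eta)e^{-2\pi ib}\end{pmatrix}\ \text{for }+,\qquad \begin{pmatrix}(1-\eta)e^{2\pi ib}&t_1\\s_0&e^{-2\pi ib}\end{pmatrix}\ \text{for }-.$$

The jumps of $Y^+(\Lambda)$ and $Y^-(\Lambda')$ agree on $(0,x)$ by (7.2). On the other two intervals, multiply the off-diagonal entries by $s_0$ and $t_1$ respectively, and use (2.4). The required equalities become
$$2\cos2\pi a-\eta e^{2\pi ia}=2\cos2\pi a'-\eta e^{-2\pi ia'},\qquad 2\cos2\pi b-\eta e^{-2\pi ib}=2\cos2\pi b'-\eta e^{2\pi ib'}.$$
Both follow from (7.2).

So $Y^+(\Lambda)\,Y^-(\Lambda')^{-1}$ is single-valued on $\mathbb C\setminus\{0,x\}$ and tends to $I$. Near $x_j$, both solutions have the Frobenius form
$$(\text{holomorphic and invertible})\cdot(\lambda-x_j)^{\mu_jJ}\,C^\pm .$$
Since $2\mu_j\notin\mathbb Z$, single-valuedness forces $C^+(C^-)^{-1}$ to be diagonal. The singularities are therefore removable, and $Y^+(\Lambda)=Y^-(\Lambda')$. In particular, the two solutions have the same $A_0$, $A_1$ and $H$.

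**Step 3: a variational formula.** Let $d$ be the differential in $(\nu,s_0,t_1)$. For either sign put
$$\alpha=\sum_j\operatorname{tr}(A_j\,dQ_j\,Q_j^{-1}).$$
By (3.4), $x\,\partial_x\alpha=d\operatorname{tr}(A_0A_1)$. Also $H=x^{-1}\operatorname{tr}(A_0A_1)+\partial_x(xH)$. Hence $d\log\tau-x\,dH-\alpha$ is independent of $x$.

Evaluate it along $|w(x)|=1$. There
$$Q_0=x^{bJ}(I+O(1/x)),\qquad Q_1=(e^{x/2}x^a)^J(I+O(1/x)).$$
These error terms, and also $f$ and $x\mathcal H$, are $O(1/x)$ and holomorphic in $(\Lambda,w)$. So their differentials are $O(|x|^{-1}\log|x|)$. Up to $o(1)$, we get
$$d\log\tau=x\,db+2\,d(ab)\log x,\qquad x\,dH=x\,db+2\,d(ab),\qquad \alpha=2\,d(ab)\log x.$$
Thus
$$d\log\tau=x\,dH+\alpha-2\,d(ab).\tag{7.4}$$
By the identity theorem on (4.1), this formula also holds near the points (7.3).

To compare the two signs we normalise eigenvectors in a common way. Take the second column of the one-pole solution. By (2.1), the leading coefficients of its $\lambda^{\pm\mu}$ Frobenius components are
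$$e_\pm=\frac{\Gamma(\mp2\mu)}{\Gamma(1+a\mp\mu)}\begin{pmatrix}-u\\a\mp\mu\end{pmatrix}.$$
Put $\Xi(M)=(e_+,e_-)$, so that $M\Xi=\mu\,\Xi J$. For fixed $\mu$,
$$\begin{aligned}\operatorname{tr}(M\,d\Xi\,\Xi^{-1})&=a\,d\log u-da+\mu\,d\log\frac{\Gamma(1+a+\mu)}{\Gamma(1+a-\mu)}\\&=a\,d\log t+d(a^2)+d\log\Big[(2\pi)^{-a}\prod_\pm G(1+a\pm\mu)\Big].\end{aligned}\tag{7.5}$$
The second line uses (2.4) and
$$\frac d{dz}\log G(1+z)=\tfrac12\log2\pi-\tfrac12-z+z\,\frac{\Gamma'(1+z)}{\Gamma(1+z)}.$$

Set $\tilde Q_1=Q_1\Xi(\Lambda_1)$ and $\tilde Q_0=Q_0\,\Pi\,\Xi(\Pi\Lambda_0\Pi)$. By (3.2):

* $\tilde Q_1$ consists of the leading Frobenius coefficients at $x$ of the second column of $Y$ on $(x,\infty)$;
* $\tilde Q_0$ consists of the coefficients of $(-\lambda)^{\pm\mu_0}$ in the first column of $e^{-\pi im}Y_{\rm above}$ on $(-\infty,0)$.

By Step 2, these matrices are the same for $(\Lambda,+)$ and $(\Lambda',-)$. So is $\tilde\alpha=\sum_j\operatorname{tr}(A_j\,d\tilde Q_j\tilde Q_j^{-1})$.

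Insert (7.5), for $\Lambda_1$ and for $\Pi\Lambda_0\Pi$, into (7.4). Since $d(a+b)^2=0$, we get
$$d\log(C\tau)=x\,dH+\tilde\alpha+a\,d\log s_0-b\,d\log t_1.$$
Subtracting the two versions of this formula gives
$$d\log\frac{\mathcal T^+(\nu,\eta)}{\mathcal T^-(\nu',\eta)}=(a-a')\,d\log s_0-(b-b')\,d\log t_1=-\frac{\log(1-\eta)}{2\pi i}\,\frac{d\eta}\eta=\frac{d\operatorname{Li}_2(\eta)}{2\pi i}.$$

**Step 4: the constant.** The ratio above is independent of $x$ by Step 2. So (1.5) holds up to a constant factor, first locally and then everywhere by analytic continuation.

Let $x\to+\infty$ in (7.3). Then $\eta\to0$ and $(\nu'-\nu)x\to0$. By (4.2), (4.3) and (7.1), the ratio tends to $1$. The constant is therefore $1$, which proves (1.5).

Finally, integrate (1.5) against $d\eta/(2\pi i\eta)$ over $|\eta|=\frac12$. The series on the right converges absolutely and uniformly there. Its terms with $n>0$ contribute nothing, and the terms with $n=-k\le0$ give (1.6). ∎

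## 8. Proof of Corollary 5

First let $\nu\in i\mathbb R_{>0}$, so that $\gamma=1-e^{2\pi i\nu}\in(0,1)$. Put $x=iy$. We use two classical facts.

* [DIZ] Let $\chi=I+\chi^{(1)}/\lambda+\cdots$ be holomorphic off $[0,x]$, with at most logarithmic singularities at the endpoints and with
$$\chi_{\rm right}^{-1}\,\chi_{\rm left}=\begin{pmatrix}1-\gamma&\gamma e^\lambda\\-\gamma e^{-\lambda}&1+\gamma\end{pmatrix}.\tag{8.1}$$
Then $y\,\partial_y\log\det(1-\gamma\mathsf K_y)=-\chi^{(1)}_{11}$.
* [BW] As $y\to\infty$, $\det(1-\gamma\mathsf K_y)\sim G(1+\nu)^2G(1-\nu)^2\,y^{-2\nu^2}e^{i\nu y}$.

Take $m=\mu_0=\mu_1=0$, $s_0=-\gamma$, $t_1=\gamma$ and $\phi=0$. Then $\eta=\gamma^2$, and (2.4) gives $s_1=-t_0=\gamma/(1-\gamma)$.

Let $g=((\lambda-x)/\lambda)^\nu$, with its cut on $[0,x]$. The segment $[0,x]$ divides the strip between $L_0$ and $L_1$ into two halves. By (2.3), the continued jumps satisfy
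$$S_0^{-1}=S_1=\begin{cases}I+\frac\gamma{1-\gamma}\,g^{-2}e^{-\lambda}\Delta_-&\text{in the right half-strip},\\[2pt] I+\frac\gamma{1-\gamma}\,g^{2}e^{\lambda}\Delta_+&\text{in the left half-strip}.\end{cases}$$

Put $\chi=\Psi g^J$ outside the strip and $\chi=\Psi S_1g^J$ in the two half-strips. Then $\chi$ has no jump on $L_0\cup L_1$. Since $g_{\rm left}=(1-\gamma)g_{\rm right}$, its jump on $[0,x]$ is (8.1). Its endpoint singularities are logarithmic by (3.2), because both $\Lambda_j$ are nilpotent.

By (3.6), $-\chi^{(1)}_{11}=\nu x-h=xH$. So the determinant is a constant multiple of $\tau(\Lambda;iy)$. Comparing asymptotics gives
$$\det(1-\gamma\mathsf K_y)=G(1+\nu)^2G(1-\nu)^2\,e^{\pi i\nu^2}\,\tau(\Lambda;iy).$$

Now insert (1.3) and (7.1). Use $\gamma^2=-4e^{2\pi i\nu}\sin^2\pi\nu$ and the reflection formula in the form
$$\frac{G(1-\nu-n)^2}{G(1+\nu+n)^2}=\frac{G(1-\nu)^2}{G(1+\nu)^2}\Big(\frac{\sin\pi\nu}\pi\Big)^{2n}.$$
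This gives the stated series.

Since $\Lambda$ is holomorphic in $\nu\in\mathbb C\setminus\mathbb Z$, Theorem 1 shows that the series converges locally uniformly there. Its terms are entire in $\nu$, so by the maximum principle it converges on all of $\mathbb C$. Both sides are entire in $\nu$, and the identity follows for all $\nu$. ∎
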